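\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Zero-free regions on both sides of the line]{Zero-free regions for Dirichlet series\\ on both sides of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikolski, and then Delaunay, Fricain, Mosaki and Robert, derived zero-free discs in a half-plane $\Re s>r$ from a Beurling--Nyman distance. We show that truncated distances give larger zero-free regions, which can cross the line $\Re s=r$, and that conversely the zeros near this line determine the rate at which the truncated distances converge. This yields a Beurling--Nyman criterion for regions of de la Vall\'ee Poussin type and an unconditional two-term formula for the distance. No Euler product or functional equation is assumed.
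\end{abstract}

\maketitle

\section{Introduction}

We study the zeros of a Dirichlet series by means of an approximation problem. The subject goes back to Nyman \cite{Nym} and Beurling \cite{Beu}. They showed that a half-plane is free of zeros of $\zeta$ exactly when the constant function can be approximated on $(0,1)$ by suitable combinations of the functions $\{\alpha/x\}$, $0<\alpha\le1$. De Roton \cite{Rot1} extended their criterion to the Selberg class.

Nikolski \cite{Nik} observed that the distance in this problem always produces a zero-free disc. Delaunay, Fricain, Mosaki and Robert \cite{DFMR} obtained such discs for a wide class of Dirichlet series, and in \cite{DFMR2} they removed a side condition on the approximants. All these discs lie in the half-plane $\Re s>r$ attached to the norm. Zeros on the line $\Re s=r$, or to its left, have no effect on the distance.

Any particular approximant only uses dilations $\alpha\ge e^{-T}$ for some $T$. Let $d_T$ be the corresponding distance. For $\zeta$ and $r=1/2$, B\'aez-Duarte, Balazard, Landreau and Saias \cite{BBLS} proved that $d_T^2\gg1/T$. Burnol \cite{Bur2} improved the constant to the one suggested by a theorem of Grenander and Rosenblatt \cite{GR} on polynomials. Lower bounds of this kind were obtained by de Roton \cite{Rot2} in the Selberg class and by Oliveira \cite{Oli} for Dirichlet polynomials. Upper bounds for $\zeta$ were given under the Riemann hypothesis by Balazard and de Roton \cite{BR}, and Bettin, Conrey and Farmer \cite{BCF} reached Burnol's constant under a further hypothesis on $\zeta'(\rho)$. For Dirichlet polynomials, Oliveira also noted that the decay is exponential in $T$ when the zeros stay away from the line, and he left open the case where they approach it. See \cite{MQ} for recent computations. A formally verified proof of the Riemann hypothesis for Dirichlet $L$-functions has been announced \cite{Ban}. We do not use it, and the series considered here may have many zeros on each side of the line.

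Our purpose is to determine what $d_T$ says about the zeros, in the class of series of \cite{DFMR}. Each zero near the line, on either side, forces a definite gap between $d_T$ and $d_\infty$, and this enlarges the zero-free discs. Conversely, the sum of these contributions gives the size of the gap, up to a factor $1+o(1)$ in the exponent. This converse requires a Lindel\"of bound, which is automatic when $d_\infty=0$ and which we show to be necessary in general. The two results play the role, for the Beurling--Nyman distance, of the theorems of Ingham, Tur\'an and Pintz on the remainder in the prime number theorem (see \cite{Pin}). The case of exponential decay is related to the theorem of Nevai and Totik \cite{NT} and to its continuous analogue in \cite{Gub}.

The proofs start from the classical entropy form of the Szeg\H o--Krein extremal problem. It is local and convex, so it can be treated by a partition of unity. We work with real dilations throughout. Our lower bounds for $d_T$ apply a fortiori to the dilations $1/n$, but we do not claim the upper bounds for these.

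\section{Notations and statements of the main results}

We write $s=\sigma+it$, $\rho=\beta+i\gamma$ and $\Pi_\sigma=\{z:\Re z>\sigma\}$. The standing hypotheses are those of \cite{DFMR}.
\begin{itemize}
\item $L(s)=\sum a_nn^{-s}$ is not identically zero, and $a_n\ll_\eps n^\eps$.
\item For some $\sigma_0<1$, $L$ is meromorphic in $\Pi_{\sigma_0}$, with no pole except one of order $m_L\ge0$ at $s=1$. The function $(s-1)^{m_L}L(s)$ has finite order, that is, polynomial growth in $\Pi_\sigma$ for each $\sigma>\sigma_0$.
\item $\varphi$ is a nonzero measurable function supported in $[0,1]$, with $\varphi(x)\ll x^{-\sigma_0}(1-x)^{-\sigma_1}$ for some $\sigma_1<1/2$. We put $\hat\varphi(s)=\int_0^1\varphi(x)x^{s-1}dx$.
\item $r>\sigma_0$ is such that $L^2((1,\infty),u^{-1-2r}du)$ contains the function
\[
\psi(u)=\res\big(L(s)\hat\varphi(s)u^s,s=1\big)-\sum_{n<u}a_n\varphi(n/u).
\]
\end{itemize}
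A finite family $A=(\alpha_j,c_j)$, with $0<\alpha_j\le1$ and $c_j\in\CC$, is \emph{admissible} if $g_A(s)=\sum c_j\alpha_j^s$ vanishes to order at least $m_L$ at $s=1$. By \cite[Theorem 4.3]{DFMR}, the function $f_A(x)=\sum c_j\psi(\alpha_j/x)$ then lies in $L^2((0,1),x^{2r-1}dx)$, and its Mellin transform is $-L\hat\varphi g_A$. For $0<T\le\infty$, let $K_T$ be the closed span of the $f_A$ with all $\alpha_j\ge e^{-T}$. Fix $\lambda=r+a+ib$ with $a>0$, and put
\[
d_T=\operatorname{dist}(x^{\bar\lambda-2r},K_T),\qquad R_T=\sqrt{1-2ad_T^2},\qquad b_\lambda(s)=\frac{s-\lambda}{s+\bar\lambda-2r}.
\]
After a translation by $r-\sigma_0$, Theorem 2.2 of \cite{DFMR} states that $L$ has no zero in the disc $|b_\lambda(s)|<R_\infty$.

Let $\Phi(s)=(s-1)^{m_L}L(s)\hat\varphi(s)$. We assume that $\Phi(\lambda)\ne0$, since otherwise all the $R_T$ vanish. Let $\Theta$ be the inner factor of $\Phi$ in $\Pi_r$, and put
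\[
\cE(T)=\log\big(|\Theta(\lambda)|^2/R_T^2\big).
\]
One has $R_\infty=|\Theta(\lambda)|$. This is a known consequence of the Lax--Beurling theorem (compare \cite{Nik,Bur1} and \cite[\S6]{DFMR}), and it is reproved in Section \ref{s:constr}. Thus
\[
\cE(T)\sim 2aR_\infty^{-2}\,(d_T^2-d_\infty^2)\qquad(T\to\infty).
\]
Fix $0<\delta_0<\min(a,r-\sigma_0)$, and put $\delta_1=\min(\delta_0,1)/10$ and
\[
\omega(t)=\log(2+|t|)+\int_\RR\frac{\big|\log|\hat\varphi(r+iv)|\big|}{1+(t-v)^2}\,dv .
\]
Unless otherwise stated, constants may depend on $L,\varphi,r,\lambda,\delta_0$. They never depend on $T$ or on the zero considered.

Our first theorem needs no further hypothesis.

\begin{Thm}\label{t:region}
There are constants $c,C>0$ with the following property. For $\delta=|\sigma-r|\le\delta_1$ put
\[
\Xi_T(s)=c\,\frac{\exp\big(-2\delta(1+C\delta)T-C\delta\,\omega(t)\big)}{(1+t^2)\,(T+\omega(t))},
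\]
and put $\Xi_T(s)=0$ elsewhere. Then $\Xi_T(\rho)\le\cE(T)$ for every $T\ge1$ and every zero $\rho$ of $\Phi$. In particular, $L$ does not vanish in
\[
\Omega_T=\Big\{s\in\Pi_{\sigma_0}:\ 2\log^+\frac1{|b_\lambda(s)|}+\Xi_T(s)>\log\frac1{R_T^2}\Big\}.
\]
\end{Thm}

Discarding $\Xi_T$ and letting $T\to\infty$ gives back the disc of \cite{DFMR}. When $Td_T^2$ is small enough, $\Omega_T$ contains a segment of the line $\sigma=r$ and points to its left.

For the converse we assume that, for some real $\kappa$,
\begin{equation}\label{e:reg}
|\hat\varphi(r+it)|=|t|^{-\kappa+o(1)}\qquad(|t|\to\infty).
\end{equation}
Then $\omega(t)\ll\log(2+|t|)$. All the examples of \cite{DFMR} have $\sigma_0=0$ and $\varphi(x)=(1-x)^{-\sigma_1}$. In that case \eqref{e:reg} holds, and $\hat\varphi$ has no zeros in $\Pi_0$. Let $Z$ be the set of zeros of $\Phi$, repeated according to multiplicity, for which $\delta_\rho:=|\beta-r|<\delta_0$. Put
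\[
\Delta=\inf_{\rho\in Z}\delta_\rho,\qquad \Sigma(T)=\frac1T\sum_{\rho\in Z}\frac{e^{-2\delta_\rho T}}{1+\gamma^2}.
\]
The series $\sum_Z(1+\gamma^2)^{-1}$ converges, by the Blaschke condition in a half-plane containing $\sigma\ge r-\delta_0$ in its interior.

\begin{Thm}\label{t:order}
Assume \eqref{e:reg}.
\begin{enumerate}
\item[(i)] We have $\cE(T)\ll\Sigma(T)^c+e^{-cT}$ for some $c>0$. If $\Delta=0$, then $\cE(T)\ge\Sigma(T)^{1+o(1)}$.
\item[(ii)] If $Z$ is not empty and
\begin{equation}\label{e:lind}
L(r+it)\ll_\eps|t|^\eps\qquad(|t|\to\infty)
\end{equation}
for all $\eps>0$, then
\[
d_T^2-d_\infty^2=\Sigma(T)^{1+o(1)}.
\]
The bound \eqref{e:lind} holds whenever $L$ has no zero in $\Pi_r$.
\item[(iii)] Without \eqref{e:lind}, the conclusion of {\rm(ii)} can fail.
\end{enumerate}
\end{Thm}

The shape of a zero-free region can therefore be read from the distances. The next statement does not require \eqref{e:lind}.

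\begin{Cor}\label{c:shape}
Assume \eqref{e:reg}, and let $p\ge0$. The following are equivalent.
\begin{enumerate}
\item For some $c>0$, $\Phi$ has no zero with $|\sigma-r|\le c\,(\log(2+|t|))^{-p}$.
\item For some $c>0$, $d_T^2-d_\infty^2\ll\exp(-cT^{1/(1+p)})$.
\end{enumerate}
\end{Cor}

Finally, the zeros on the line give an exact second term, whatever the position of the other zeros.

\begin{Thm}\label{t:const}
Suppose that $\log|\hat\varphi(r+it)|$ belongs to $L^2(dt/(1+t^2))$. Then
\[
d_T^2=\frac{1-|\Theta(\lambda)|^2}{2a}+\frac{|\Theta(\lambda)|^2}{T}\sum_{\beta=r}\frac{m(\rho)^2}{|\rho-\lambda|^2}+o\Big(\frac1T\Big),
\]
where the sum is over the distinct zeros of $\Phi$ on the line, and $m(\rho)$ is the multiplicity. The statement is false if $L^2$ is replaced by $\bigcap_{p<2}L^p$.
\end{Thm}

Section \ref{s:var} expresses $\cE(T)$ as an entropy. Theorem \ref{t:region} is proved in Section \ref{s:region}, and approximants are constructed in Section \ref{s:constr}. Sections \ref{s:order} and \ref{s:const} prove the positive statements of Theorems \ref{t:order} and \ref{t:const}. Applications and the two counterexamples are in Section \ref{s:ex}.

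\section{A variational formula for the radius}\label{s:var}

Put $J(x)=x-1-\log x$ for $x>0$. This function is convex and nonnegative, and
\begin{equation}\label{e:J}
(x-1)^2\le4J(x)(1+J(x)).
\end{equation}
Indeed, $J(x)\ge(x-1)^2/(2\max(1,x))$ and $x\le2J(x)+2$. Define
\[
dP(t)=\frac{a\,dt}{\pi(a^2+(t-b)^2)},\qquad W(t)=\Phi(r+it)\,\overline{\Phi(r+i\bar t)}\,\big(a^2+(t-b)^2\big).
\]
The function $W$ is nonnegative on $\RR$ and analytic near the strip $|\Im t|\le\delta_0$. There it satisfies $|W(t)|\ll(2+|\Re t|)^\nu$ for some $\nu>0$. Each $\rho\in Z$ contributes a factor $(t-\gamma)^2+\delta_\rho^2$, and $W$ has no other zeros in the open strip.

Let $\cB_T$ be the set of nonzero entire functions of exponential type at most $T$ that are nonnegative and polynomially bounded on $\RR$. Put
\begin{equation}\label{e:cJ}
\begin{split}
\cJ(T)&=\inf_{M\in\cB_T}\int J(MW)\,dP\\
&=\inf_{M\in\cB_T}\Big(\log\int MW\,dP-\int\log(MW)\,dP\Big).
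\end{split}
\end{equation}
The two forms agree because the best multiple of $M$ satisfies $\int MW\,dP=1$. We then call $N=MW$ \emph{normalized}.

We recall the Fej\'er--Riesz--Akhiezer factorization. Every $M\in\cB_T$ can be written $M(t)=|F(it)|^2$, where $F$ is outer in $\Pi_0$ and is the Laplace transform of a distribution supported in $[0,T]$. To see this, take the outer function of modulus $\sqrt M$. Both $F(it)$ and $e^{-iTt}\overline{F(it)}=e^{-iTt}M(t)/F(it)$ extend with polynomial growth to $\Im t<0$, which gives the support.

\begin{Prop}\label{p:var}
For $0<T'<T$ we have $\cJ(T)\le\cE(T)\le\cJ(T')$.
\end{Prop}

\begin{proof}
Let $E_T\subset H^2(\Pi_r)$ be the Mellin transform of $K_T$. The transform of $x^{\bar\lambda-2r}$ is a multiple of the reproducing kernel at $\lambda$. Hence, as in \cite[\S5]{DFMR},
\[
R_T^2=\sup_{h\in E_T}\frac{4\pi a|h(\lambda)|^2}{\int|h(r+it)|^2dt}.
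\]
Let $h=\Phi F\in H^2(\Pi_r)$, with $F$ of polynomial growth, and let $M(t)=|F(r+it)|^2$. Then $\int MW\,dP=\frac a\pi\int|h(r+it)|^2dt$, and the Poisson inequality gives
\[
4a^2|h(\lambda)|^2\le|\Theta(\lambda)|^2\exp\int\log(MW)\,dP,
\]
with equality if $F$ is outer. For $F=g_A/(s-1)^{m_L}$ with all $\alpha_j\ge e^{-T}$ we have $M\in\cB_T$. This proves the first inequality.

Next let $f\in C_c^\infty(0,T)$ and $\tilde f(s)=\int f(u)e^{-us}du$. For $u$ in the support of $f$ and small $\eps$, the function $e^{-us}\eps^{-m_L}(1-e^{-\eps(s-1)})^{m_L}$ is an admissible $g_A$ with $\alpha_j\ge e^{-T}$. Integrating against $f$ and letting $\eps\to0$, we get $\Phi\tilde f\in E_T$ by dominated convergence.

Now let $M\in\cB_{T'}$ with $\int MW\,dP<\infty$, and let $F$ be its outer factor. Take $f\in C_c^\infty(0,1)$ nonnegative with integral $1$. For small $\eps$, the function $F(s-r)\tilde f(\eps(s-r))$ is the Laplace transform of an element of $C_c^\infty(0,T)$. Letting $\eps\to0$ shows that $\Phi(s)F(s-r)\in E_T$. The case of equality above gives the second inequality.
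\end{proof}

We turn to the local structure of $W$. Note that $\omega(x)\asymp\omega(x')$ when $x-x'$ is bounded. Since $\hat\varphi$ is bounded in $\Pi_r$, we have $\int\omega\,dP<\infty$. Under the hypothesis of Theorem \ref{t:const}, the Cauchy--Schwarz inequality and Fubini's theorem give $\int\omega^2dP<\infty$.

For $0<\ell\le\delta_1/10$ and $x\in\RR$, let $Q_x$ be the monic polynomial whose roots are the zeros of $W$ in $|t-x|<20\ell$. Let $2n_x$ be its degree, and put $U_x=W/Q_x$.

\begin{Lem}\label{l:local}
The following hold, with constants that may depend on $\ell$.
\begin{enumerate}
\item[(a)] $\int_\RR|\log W(v)|\,(1+(v-x)^2)^{-1}dv\ll\omega(x)$.
\item[(b)] $n_x\ll\omega(x)$; $|\log U_x(t)|\ll\omega(x)$ for $|t-x|\le10\ell$; and $U_x(t)\le e^{C\omega(x)}(2+|t|)^\nu$ for $t\in\RR$.
\item[(c)] Assume \eqref{e:reg} and \eqref{e:lind}, and put $\nu'=2m_L+2-2\kappa$. Then
\[
\int_{-1}^1\big|\log W(x+v)-\nu'\log|x|\big|\,dv=o(\log|x|)\qquad(|x|\to\infty).
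\]
For each $\eps>0$, and all small enough $\ell$, we have $n_x\le\eps\log(2+|x|)+O(1)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The function $L_1(s)=L(s)\big((s-1)/(s-r+1)\big)^{m_L}$ has polynomial growth in $\Pi_r$. It is bounded away from $0$ on a vertical line far to the right, where the first nonzero term of $L$ dominates. The Poisson inequality at the points of that line gives
\[
\int\frac{\big|\log|L_1(r+iv)|\big|}{1+(v-x)^2}\,dv\ll1+\int\frac{\log^+|L_1(r+iv)|}{1+(v-x)^2}\,dv.
\]
The right side is $O(\log(2+|x|))$, and it is $o(\log|x|)$ under \eqref{e:lind}. This proves (a) and the first part of (c).

By (a), there is a real $x'$ with $|x'-x|\le\ell$ and $\log W(x')\ge-C\omega(x)$. Jensen's formula in $|t-x'|\le\delta_0$ gives
\begin{equation}\label{e:jensen}
2n_x\log(\delta_0/21\ell)\le\nu\log(2+|x|)-\log W(x')+O(1).
\end{equation}
Hence $n_x\ll\omega(x)$. We have $|Q_x|\ge\ell^{2n_x}$ for $|t-x|\ge21\ell$. With the maximum principle, this gives the last bound of (b), as well as $|U_x|\le e^{C\omega(x)}$ for $|t-x|\le21\ell$. Since $U_x(x')\ge e^{-C\omega(x)}$, the Borel--Carath\'eodory inequality in $|t-x'|<19\ell$ bounds $\log U_x$.

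In case (c), for $|x|$ large in terms of $\ell$, we can take $\log W(x')\ge(\nu'-1)\log|x|$. The last assertion then follows from \eqref{e:jensen}.
\end{proof}

In particular, there are $O(\omega(x))$ zeros $\rho$ with $\delta_\rho\le\delta_1$ and $|\gamma-x|\le1$.

\section{Zero-free regions}\label{s:region}

\begin{Lem}\label{l:growth}
Let $M$ be entire of type at most $T$ and polynomially bounded on $\RR$. For $\zeta=x+iy$ with $0<y\le\delta_0$,
\[
|M(\zeta)W(\zeta)|\le\exp\big(Ty+C\omega(x)/y\big)\int|MW|\,dP .
\]
\end{Lem}

\begin{proof}
Let $P_\zeta$ be the Poisson measure of $\zeta$. The Poisson inequality for $M(t)e^{iTt}$ and Jensen's inequality give
\[
\log|M(\zeta)|\le Ty+\log\int|MW|\,dP_\zeta-\int\log W\,dP_\zeta .
\]
The density of $P_\zeta$ is $\ll y^{-1}(1+(v-x)^2)^{-1}$, so $dP_\zeta\ll y^{-1}(1+x^2)\,dP$. We conclude by Lemma \ref{l:local}(a) and the growth of $W$.
\end{proof}

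The next lemma shows that small entropy keeps $MW$ close to $1$ off the real axis.

\begin{Lem}\label{l:key}
There is a constant $C$ with the following property. Let $T\ge1$, $M\in\cB_T$, and let $N=MW$ be normalized. For $x\in\RR$ put
\[
\Lambda=T+C\omega(x),\qquad Y=\Lambda\int_{x-\delta_0}^{x+\delta_0}J(N(t))\,dt .
\]
If $|\zeta-x|\le\delta_0/4$ and $y=|\Im\zeta|$, then
\[
|N(\zeta)-1|\ll e^{\Lambda y}\big(Y+Y^{1/(2q)}\big),\qquad q=1+C(y+1/\Lambda).
\]
\end{Lem}

\begin{proof}
Let $|\zeta_0-x|\le\delta_0/2$ and $y_0=\Im\zeta_0>0$. Let $\mu$ be the harmonic measure at $\zeta_0$ of the upper half of the disc $|t-x|<\delta_0$. By reflection, its density on the arc is $O(y_0\Im t)$. On the diameter its density is at most $1/(\pi y_0)$, and its mass $\mu_0$ satisfies $1\le1/\mu_0\le1+O(y_0)$.

We integrate the subharmonic function $\log|N(t)-1|-T\Im t$ against $\mu$. By Lemma \ref{l:growth}, the arc contributes at most $O(y_0\omega(x))$. By \eqref{e:J} and concavity, the diameter contributes at most $\frac{\mu_0}2\log(4X(1+X))$. Here $X$ is the $\mu$-average of $J(N)$ over the diameter, so $X\ll Y/(\Lambda y_0)$. If $C$ is large enough, we obtain
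\[
|N(\zeta_0)-1|\ll e^{\Lambda y_0}\Big(1+\frac1{\Lambda y_0}\Big)\big(Y+Y^{\mu_0/2}\big).
\]
The same bound holds at $\bar\zeta_0$. We may assume that $1/\Lambda\le\delta_0/4$. Average $\log|N-1|$ over the circle of centre $\zeta$ and radius $1/\Lambda$. The mean of $\log(1+1/(\Lambda|\Im t|))$ on this circle is bounded, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:region}]
Let $\Phi(\rho)=0$ with $\delta=\delta_\rho\le\delta_1$, and let $N$ be as in Lemma \ref{l:key}. Since $N(\gamma+i\delta)=0$, that lemma with $x=\gamma$ gives
\[
Y\gg e^{-2q\Lambda\delta}\gg e^{-2\delta(1+C\delta)\Lambda}.
\]
With suitable constants in the definition of $\Xi_T$, this yields
\begin{equation}\label{e:loclow}
\int_{|t-\gamma|\le\delta_0}J(N)\,dP\ge\Xi_T(\rho).
\end{equation}
Hence $\cE(T)\ge\cJ(T)\ge\Xi_T(\rho)$. For the other zeros this inequality is trivial. Finally, $|\Theta(\lambda)|\le\min(1,|b_\lambda(\rho)|)$ for every zero $\rho$, and $\log R_T^{-2}=\log|\Theta(\lambda)|^{-2}+\cE(T)$. So $\rho\notin\Omega_T$.
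\end{proof}

\section{Construction of approximants}\label{s:constr}

Fix $\ell\le\delta_1/10$. For $j\in\mathbb Z$ put $x_j=j\ell$ and $I_j=[x_j-\ell,x_j+\ell]$, and write $\omega_j,Q_j,U_j,n_j$ for the objects attached to $x_j$. The next result reduces upper bounds for $\cJ$ to a problem about polynomials.

\begin{Prop}\label{p:glue}
There are $c_1,C_1,k_0>0$, depending on $\ell$, with the following property. Let $k\ge k_0$ be an integer. Call $j$ \emph{good} if $\omega_j\le c_1k$, and \emph{bad} otherwise. For each good $j$, let $N_j\in\cB_T$ be divisible by $Q_j$, with $N_j\le2^k$ on $\RR$. Then
\[
\cJ(T+C_1k)\le\big(1+O(2^{-k})\big)\sum_{j\ \mathrm{good}}\int_{I_j}\eta_jJ(N_j)\,dP+O\Big(2^{-k}+\sum_{j\ \mathrm{bad}}\frac{\omega_j}{1+j^2}\Big),
\]
where the $\eta_j$ are nonnegative functions with $\sum_j\eta_j=1$.
\end{Prop}

\begin{proof}
Put $h=200/\ell$. Let $\eta_j$ be the convolution of the indicator function of $[x_j-\ell/2,x_j+\ell/2]$ with the probability density proportional to $(\sin ht/ht)^{4k}$. The $\eta_j$ have type $4hk$, and their sum is $1$. With $v=|t-x_j|/\ell$, we have
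\begin{equation}\label{e:eta}
\eta_j(t)\ll\sqrt k\,(100v)^{-4k}\qquad(v\ge1).
\end{equation}

For good $j$, let $p_j$ be the Taylor polynomial of degree less than $k$ of $U_j^{-1/2}$ at $x_j$, and put $M_j=p_j^2N_j/Q_j$. If $c_1$ is small enough, Lemma \ref{l:local}(b) and Cauchy's inequalities give
\[
p_j^2U_j=1+O(5^{-k})\quad(v\le1),\qquad p_j^2U_j\ll2^kv^{2k+\nu}\quad(v\ge1).
\]
Since $M_jW=N_jp_j^2U_j$, it follows that $J(M_jW)\le J(N_j)+O(2^{-k})$ on $I_j$.

For bad $j$, let $M_j$ be the constant $(2+|x_j|)^{-\nu}$. Then $M_jW\ll(1+v)^\nu$, and Lemma \ref{l:local}(a) gives $\int_{I_j}J(M_jW)\,dP\ll\omega_j/(1+j^2)$.

In both cases \eqref{e:eta} shows that $\eta_j(1+M_jW)\ll2^{-k}v^{-2}$ for $v\ge1$. There are finitely many good $j$, so $M=\sum_j\eta_jM_j$ belongs to $\cB_{T+4hk}$. Fix $t$, and let $\theta$ be the sum of $\eta_j(t)$ over the $j$ with $t\in I_j$. Then $\theta=1+O(2^{-k})$, and the other $j$ contribute $O(2^{-k})$ to $M(t)W(t)$. We use convexity and the inequality $J(\theta y+z)\le J(y)-\log\theta+z$, valid for $z\ge0$. At the point $t$ they give
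\[
J(MW)\le\theta^{-1}\sum_{j:\,t\in I_j}\eta_jJ(M_jW)+O(2^{-k}).
\]
It remains to integrate.
\end{proof}

In the next two lemmas, $Q(t)=\prod_{i=1}^n((t-\gamma_i)^2+y_i^2)$, with $n\ge1$, $\gamma_i\in\RR$ and $0\le y_i\le1$. Their constants do not depend on $Q$ or on any other data, except as indicated.

\begin{Lem}\label{l:A}
For $T>0$ there is $N\in\cB_T$, divisible by $Q$, with $N\le1$ on $\RR$ and
\[
\int_\RR J(N)\,dt\le-\int_\RR\log N\,dt\ll\frac nT\sum_{i=1}^ne^{-y_iT/2n}\le\frac{n^2}T .
\]
\end{Lem}

\begin{proof}
Let $S(x)=(\sin(x/2)/(x/2))^2$, and take
\[
N(t)=\prod_{i=1}^n\Big(1-\frac{S(T(t-\gamma_i)/n)}{S(\sqrt{-1}\,Ty_i/n)}\Big).
\]
The denominators are at least $1$, and are $\gg e^{Ty_i/2n}$. We have $-\log(1-\theta S)\le-\theta\log(1-S)$ for $0\le\theta\le1$, and $\log(1-S)$ is integrable on $\RR$.
\end{proof}

Apply Proposition \ref{p:glue} and Lemma \ref{l:A} with $k\asymp T$, taking $N_j=1$ when $n_j=0$ as we shall always do. We get
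\[
\cJ(T)\ll e^{-cT}+\sum_j\frac{\min(\omega_j^2/T,\ \omega_j)}{1+j^2},
\]
which tends to $0$. This proves that $R_\infty=|\Theta(\lambda)|$.

Let $g$ be bounded and analytic in $\Pi_0$, let $P'$ be the Poisson measure of a point $w$, and suppose that $|g(w)|\le1/2$. Then
\begin{equation}\label{e:L2}
\int J(|1+g|^2)\,dP'\le\int|g|^2dP'+2|g(w)|^2 .
\end{equation}
Indeed, $\int|1+g|^2dP'=1+2\Re g(w)+\int|g|^2dP'$, while
\[
\int\log|1+g|^2dP'\ge\log|1+g(w)|^2\ge2\Re g(w)-2|g(w)|^2 .
\]

\begin{Lem}\label{l:B}
Let $0<\eps<1$, $T\ge1$ and $\delta=\min y_i$. There is $N\in\cB_T$, divisible by $Q$, with $N\ll n^2T$ on $\RR$, such that for every interval $I$ of length $1$
\[
\int_IJ(N)\,dt\le C_\eps^{\,n}\,T^{-1}e^{-(2-\eps)\delta T}.
\]
\end{Lem}

\begin{proof}
Let $D$ be large in terms of $\eps$. If $e^{\delta T}\le D^n$, Lemma \ref{l:A} suffices, so assume that $e^{\delta T}>D^n$. We work in $H^2(\Pi_0)$, with $\|g\|^2=\int|g(it)|^2dt$. Put $\zeta_j=y_j+i\gamma_j$ and $B(z)=\prod_j(z-\zeta_j)/(z+\bar\zeta_j)$. The space $H=H^2\ominus BH^2$ has dimension $n$. It contains $v=1-B$, and $\|v\|\ll n$. Let $V_u$ be multiplication by $e^{-uz}$, and let $G_u$ be its compression to $H$. The $G_u$ form a semigroup of contractions, with eigenvalues $e^{-u\zeta_j}$, and $G_u^*=V_u^*|_H$.

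Put $\theta=\eps/14$. In a suitable orthonormal basis, $G_{1/\delta}$ is the sum of a diagonal matrix of norm at most $1/e$ and a strictly triangular matrix of norm at most $2$. Expanding its $p$-th power, with $p=\lfloor\delta u\rfloor$, gives the standard bound
\begin{equation}\label{e:G}
\|G_u\|\le\sum_{j<n}\binom pj2^je^{j-p}\le\theta^{-n}e^{-p}(1+2e\theta)^p\ll\theta^{-n}e^{-(1-6\theta)\delta u}.
\end{equation}
In particular $\|G_T\|\le1/2$.

Write $v(z)=\int_0^\infty\phi(u)e^{-uz}du$. Since $B$ covers the unit disc $n$ times, Plancherel's formula gives $\pi\int u|\phi(u)|^2du=\iint_{\Pi_0}|B'|^2=\pi n$. Hence $\|G_u^*v\|^2=2\pi\int_u^\infty|\phi|^2\le2\pi n/u$. Using this with $u=\theta T$, and \eqref{e:G} with $u=(1-\theta)T$, we obtain
\begin{equation}\label{e:tail}
\|G_T^*v\|^2\ll n\,\theta^{-2n-1}\,T^{-1}e^{-(2-\eps)\delta T}.
\end{equation}

Now put $x=(1-G_TG_T^*)^{-1}v$ and $f=1-(1-V_TV_T^*)x$. Then $1-f$ is the Laplace transform of a function supported in $[0,T]$, and $|f(it)|\ll n\sqrt T$. The projection of $1-f$ on $H$ is $v$, so $f-B\in BH^2$. Thus $N(t)=|f(it)|^2$ belongs to $\cB_T$ and is divisible by $Q$. Moreover,
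\[
f-B=(V_T-G_T)G_T^*x,\qquad G_T^*x=(1-G_T^*G_T)^{-1}G_T^*v,
\]
so $\|f-B\|\le3\|G_T^*v\|$. This is at most $1/2$ if $D$ is large. Apply \eqref{e:L2} to $g=f/B-1$ and $w=1+it_0$, where $t_0\in I$. It gives $\int_IJ(N)\,dt\ll\|f-B\|^2$, and \eqref{e:tail} completes the proof.
\end{proof}

\section{The rate of convergence}\label{s:order}

In this section we assume \eqref{e:reg}. Put
\[
x_\rho=\frac{e^{-2\delta_\rho T}}{1+\gamma^2},\qquad S=\sum_{\rho\in Z}x_\rho=T\,\Sigma(T).
\]
A primed sum is restricted to the zeros with $\delta_\rho\le\delta_1$. By Lemma \ref{l:local}, $\sum'(1+\gamma^2)^{-3/4}<\infty$. In Proposition \ref{p:glue} we take $20\ell\le\delta_1$ and $k=\lfloor\eps T/C_1\rfloor$. The bad $j$ then satisfy $\log(2+|j|)\gg T$, so the error term is $O(e^{-cT})$, where $c$ depends on $\eps$ and $\ell$. When $n_j\ge1$, let $y_j$ be the distance from the roots of $Q_j$ to $\RR$.

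\begin{proof}[Proof of Theorem \ref{t:order}(i)]
For each good $j$ with $n_j\ge1$, use the better of Lemmas \ref{l:A} and \ref{l:B}. For a small fixed $\theta>0$, this gives
\[
T\int_{I_j}J(N_j)\,dt\ll\min\big(\omega_j^2,\,e^{C\omega_j-y_jT}\big)\ll(1+j^2)^{1/8}e^{-\theta y_jT}.
\]
Each zero occurs in $O(1)$ of the $Q_j$. Hence, for some $c>0$,
\[
\cE(T)\ll T^{-1}{\sum}'x_\rho^c\,(1+\gamma^2)^{-3/4}+e^{-cT}\ll\Sigma(T)^c+e^{-cT}.
\]

Now let $\Delta=0$ and $\eps>0$. If $\delta_\rho\le\delta_\eps$, for a small enough $\delta_\eps$, then $\Xi_T(\rho)/\omega(\gamma)\gg x_\rho^{1+\eps}/T$. Divide \eqref{e:loclow} by $\omega(\gamma)$ and sum over these zeros. The weights $1/\omega(\gamma)$ compensate for the overlap of the intervals, so
\[
\cE(T)\gg\frac1T\sum_{\delta_\rho\le\delta_\eps}x_\rho^{1+\eps}\gg\frac1T\Big(\sum_{\delta_\rho\le\delta_\eps}x_\rho\Big)^{1+4\eps}.
\]
The second step is H\"older's inequality, together with $\sum'x_\rho^{3/4}\ll1$. Since $\Delta=0$, we have $S\ge e^{-o(T)}$, whereas the omitted zeros contribute $O(e^{-2\delta_\eps T})$ to $S$. Thus $\cE(T)\gg\Sigma(T)^{1+4\eps}$.
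\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}(ii)]
Suppose that $L$ has no zero in $\Pi_r$. Littlewood's argument (the Borel--Carath\'eodory and three circles theorems, as in \cite[\S14.2]{Tit}) gives $L(\sigma+it)\ll|t|^\eps$ for each $\sigma>r$. The Lindel\"of function of $L$ is finite and convex on $(\sigma_0,\infty)$, hence continuous, and \eqref{e:lind} follows. From now on we assume \eqref{e:lind}.

\emph{The case $\Delta=0$.} Only the upper bound remains. By Lemma \ref{l:local}(c), we can choose $\ell$ so that the constant of Lemma \ref{l:B} satisfies $C_\eps^{n_j}\ll(2+|j|)^\eps$. Proposition \ref{p:glue} then gives
\[
\cJ((1+\eps)T)\ll T^{-1}{\sum}'x_\rho^{1-\eps/2}+e^{-cT}.
\]
Rescaling $T$ and renaming $\eps$, we find by H\"older's inequality that
\[
\cE(T)\ll T^{-1}{\sum}'x_\rho^{1-\eps}+e^{-cT}\ll T^{-1}S^{1-4\eps}+e^{-cT}\ll\Sigma(T)^{1-4\eps}.
\]

\emph{The case $\Delta>0$: upper bound.} Here $\log\Sigma(T)\sim-2\Delta T$. The functions $u_x(\zeta)=\log|W(x+\zeta)|/\log|x|-\nu'$ are harmonic in $|\Im\zeta|<\Delta$ and even in $\Im\zeta$. As $|x|\to\infty$, they are locally bounded above and tend to $0$ in $L^1(-1,1)$, by Lemma \ref{l:local}(c). By Harnack's theorem they form a normal family. Every limit vanishes on $\RR$ together with its normal derivative, so it is $0$. Fix $y_0<\Delta$. We have shown that $|W(x+iy)|=|x|^{\nu'+o(1)}$ uniformly for $|y|\le y_0$.

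Put $w(t)=(1+|t|)^{-\nu'+1/10}$. Let $\chi$ be entire of type at most $1$, real on $\RR$ and rapidly decreasing in horizontal strips, with $\chi(0)=1$. Put
\[
M_0(t)=\int_\RR\frac{\sin T(t-v)}{\pi(t-v)}\,\chi(t-v)\,\frac{dv}{W(v)} .
\]
Move the contour to $\Im v=y_0$, split the sine into two exponentials, and move the term $e^{iT(t-v)}$ to $\Im v=-y_0$. The pole at $v=t$ gives $M_0=1/W+O(e^{-Ty_0}w)$ on $\RR$. The function $w*\chi^2$ has type at most $2$ and is comparable to $w$. For large $C$, therefore, $M=M_0+Ce^{-Ty_0}\,w*\chi^2$ belongs to $\cB_{T+1}$, and
\[
0\le MW-1\ll e^{-Ty_0}(1+|t|)^{1/5}.
\]
Since $J(x)\le(x-1)^2$ for $x\ge1$, we obtain $\cJ(T)\ll e^{-2y_0T}$.

\emph{The case $\Delta>0$: lower bound.} For each integer $k\ge1$, choose a normalized $N_k\in W\cB_k$ with $\int J(N_k)\,dP\le\cJ(k)+e^{-k^2}$. Let $y_0<\Delta$, and write $y=\Im\zeta$. By the upper bound and \eqref{e:J}, $\int|N_k-1|\,dP\ll e^{-y_0k}$. Lemma \ref{l:growth} then gives
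\[
|N_{k+1}(\zeta)-N_k(\zeta)|\ll e^{k(y-y_0)}
\]
locally uniformly in $0<y\le\delta_0$. So $N_k$ converges in $0<y<y_0$. The limit is $1$, since it is $1$ for small $y$ by Lemma \ref{l:key}. Sum the differences from $k$ to $\infty$ when $y\le y_0-\eps$, and from $1$ to $k$ otherwise. Letting $\eps\to0$ and $y_0\to\Delta$, we see that the subharmonic functions
\[
u_k(\zeta)=k^{-1}\log|N_k(\zeta)-1|-y
\]
satisfy $u_k\le-\Delta+o(1)$ locally uniformly in $0<y\le\delta_0$.

Suppose that $\cJ(k)\le e^{-2\Delta'k}$ for infinitely many $k$, with $\Delta'>\Delta$. Choose a small $y_1\in(0,\Delta/2)$ such that $\Delta''=\Delta'/(1+Cy_1)>\Delta$. For these $k$, Lemma \ref{l:key} gives $u_k\le-\Delta''+o(1)$ locally uniformly on the line $y=y_1$. Let $\rho\in Z$ with $\delta_\rho\le(\Delta+\delta_0)/2$, and consider the rectangle $[\gamma-1,\gamma+1]\times[y_1,\delta_0]$. The harmonic measure of its lower side at $\gamma+i\delta_\rho$ is at least some $\mu>0$ independent of $\rho$. Since $u_k(\gamma+i\delta_\rho)=-\delta_\rho$, we get $\delta_\rho\ge\Delta+\mu(\Delta''-\Delta)$. This contradicts the definition of $\Delta$. As $\cJ$ is nonincreasing, we conclude that $\log\cE(T)\sim-2\Delta T$.
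\end{proof}

\begin{proof}[Proof of Corollary \ref{c:shape}]
Assume (1). Splitting $\sum'x_\rho$ at $\log(2+|\gamma|)=T^{1/(1+p)}$ gives $\Sigma(T)\ll\exp(-cT^{1/(1+p)})$, and (2) follows from Theorem \ref{t:order}(i). Assume (2), and let $\delta_\rho\le\delta_1$. Apply Theorem \ref{t:region} with $T=(A\log(2+|\gamma|))^{1+p}$, where $A$ is a large constant. It gives $\delta_\rho T\gg\log(2+|\gamma|)$, which is (1).
\end{proof}

\section{The contribution of the zeros on the line}\label{s:const}

For $q\in L^2(0,1)$ write $\tilde q(z)=\int_0^1q(u)e^{-uz}du$. The function $1-\tilde q$ vanishes to order $m$ at $0$ exactly when $\int_0^1qp=p(0)$ for all polynomials $p$ of degree less than $m$. By expansion in Legendre polynomials, the minimum of $\int_0^1|q|^2$ under this condition is $\sum_{j<m}(2j+1)=m^2$. This is also the source of the constant in \cite{GR,Bur2}. Let $q_m$ be the minimizer, and put
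\[
\mathcal C=2a\sum_{\beta=r}\frac{m(\rho)^2}{|\rho-\lambda|^2}=2\pi\sum_{\beta=r}m(\rho)^2\,\frac{dP}{dt}(\gamma).
\]
By Proposition \ref{p:var}, the formula of Theorem \ref{t:const} amounts to $T\cJ(T)\to\mathcal C$.

\subsection{The lower bound}\label{ss:low}
We show that $\liminf T\cJ(T)\ge\mathcal C$, with no hypothesis on $\varphi$ beyond the standing ones. Take a sequence $T\to\infty$ and normalized $N_T\in W\cB_T$ such that $T\int J(N_T)\,dP$ tends to this lower limit, which we may assume finite.

Let $\rho$ be a zero on the line, of multiplicity $m$. By Lemma \ref{l:key}, along a subsequence, $N_T(\gamma+\xi/T)$ converges locally uniformly to an entire function $N(\xi)$ with $|N(\xi)|\ll e^{|\Im\xi|}$. It is nonnegative on $\RR$ and vanishes to order at least $2m$ at $0$. We apply Fatou's lemma on the disjoint windows $|t-\gamma|\le X/T$ around finitely many zeros, and let $X\to\infty$. It then suffices to prove that $\int_\RR J(N)\,d\xi\ge2\pi m^2$.

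We may assume the integral finite. Write $N(\xi)=|f(i\xi)|^2$, where $f$ is the bounded outer factor. If $P_y$ is the Poisson measure of the point $y>0$, then
\[
\int J(N)\,dP_y=\int|f|^2dP_y-1-\log|f(y)|^2\ge\int|f-f(y)|^2dP_y .
\]
Multiply by $\pi y$ and let $y\to\infty$ along a sequence on which $f(y)$ has a limit $c$. We get $\int|f(i\xi)-c|^2d\xi\le\int J(N)\,d\xi$. Both integrals being finite, $|c|=1$. Hence $f=c(1-\tilde q)$ with $q\in L^2(0,1)$, and $\int|f-c|^2d\xi=2\pi\int|q|^2\ge2\pi m^2$.

\subsection{The upper bound}
Now $\sum\omega_j^2/(1+j^2)<\infty$, so $\mathcal C<\infty$. Fix $\ell$, $\eps>0$ and $H\ge1$, and take $k=\lfloor\eps T/C_1\rfloor$ in Proposition \ref{p:glue}. The bad $j$ contribute
\[
\ll k^{-1}\sum_{\omega_j>c_1k}\frac{\omega_j^2}{1+j^2}=o(1/T).
\]
For good $j$ with $|j|>H$ we use Lemma \ref{l:A}. These contribute $O(T^{-1}\sum_{|j|>H}\omega_j^2/j^2)$.

For all $|j|\le H$ we use one and the same function $N$. Let $\gamma_1,\dots,\gamma_n$ be the distinct real roots of these $Q_j$, and let $m_1,\dots,m_n$ be the multiplicities of the corresponding zeros of $\Phi$. Choose $\tau>0$ so that the numbers $e^{-i\tau\gamma_l}$ are distinct. By Hermite interpolation there are polynomials $\theta_l$ in $e^{-\tau z}$ such that $\theta_l-1$ vanishes to order $m_l$ at $i\gamma_l$, and $\theta_l$ vanishes to order $m_{l'}$ at $i\gamma_{l'}$ for $l'\ne l$. Put
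\[
f(z)=1-\sum_{l=1}^n\theta_l(z)\,\tilde q_{m_l}\big(T(z-i\gamma_l)\big).
\]
This function is bounded in $\Pi_0$ uniformly in $T$, and vanishes to order $m_l$ at $i\gamma_l$. Also $f(\lambda-r)=1+O(1/T)$. The $l$-th term concentrates at $i\gamma_l$ on the scale $1/T$, so
\[
T\int|1-f(it)|^2dP\longrightarrow2\pi\sum_lm_l^2\,\frac{dP}{dt}(\gamma_l)\le\mathcal C .
\]
Let $N'\in\cB_{\eps T}$ be given by Lemma \ref{l:A} for the nonreal roots of the $Q_j$, $|j|\le H$, and put $N(t)=|f(it)|^2N'(t)$. Since $J(N)\le J(|f|^2)-\log N'$, the inequality \eqref{e:L2} gives $\int J(N)\,dP\le(\mathcal C+o(1))/T$. The type of $N$ is at most $(1+\eps)T+O(1)$. Proposition \ref{p:glue} now yields
\[
\limsup_{T\to\infty}T\cJ(T)\le(1+2\eps)\Big(\mathcal C+O\Big(\sum_{|j|>H}\frac{\omega_j^2}{j^2}\Big)\Big).
\]
We let $H\to\infty$ and $\eps\to0$. \qed

\section{Some examples and applications}\label{s:ex}

\subsection{Classical series}
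Let $\sigma_0=0$, $\varphi(x)=(1-x)^{-\sigma_1}$ and $a_1\ne0$. Then $\Theta$ is the Blaschke product of the zeros of $L$ in $\Pi_r$. By Corollary \ref{c:shape}, $L$ has a zero-free region $\sigma\ge r-c/\log(2+|t|)$ if and only if $d_T\ll e^{-c'\sqrt T}$ for some $c'>0$. If $\beta^*=\sup\beta$ satisfies $\max(0,r-a)<\beta^*<r$, then Theorem \ref{t:order} gives
\[
\lim_{T\to\infty}\frac{\log d_T}T=\beta^*-r .
\]
So the largest zero-free half-plane is determined by the distances on a single line, which may lie in the domain of absolute convergence.

For $\zeta$, with $\sigma_1=0$, $r=1/2$ and $\lambda=1$, Theorem \ref{t:const} reads
\[
d_T^2=1-\Theta_1^2+\frac{\Theta_1^2+o(1)}T\sum_{\beta=1/2}\frac{m(\rho)^2}{|\rho|^2},\qquad\Theta_1=\prod_{\beta>1/2}\Big|1-\frac1\rho\Big|.
\]
The theorem applies in the same way to every series with periodic coefficients, such as the Davenport--Heilbronn function, where $\Theta$ is not constant.

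For a Dirichlet polynomial with $a_1\ne0$ and $r=\beta^*>0$, Theorem \ref{t:order} gives $d_T^2=\Sigma(T)^{1+o(1)}$. For real dilations, this settles the case left open at the end of \cite{Oli}.

\subsection{Proof of Theorem \ref{t:order}(iii)}
We construct a series with zeros of high multiplicity very close to the line.

\emph{The building block.} For large $t$ put $U=\lceil10\log t\rceil$ and $m=\lfloor\frac14\log t\rfloor$. Let $\chi$ be the $U$-fold convolution of the indicator function of $[1,2]$. Put $D(z)=\sum_n\chi(\log n)n^{-1-z}$. Comparing the sum with an integral gives, for $\Re z\ge-1/10$,
\[
D(z)=\Big(e^{-z}\frac{1-e^{-z}}z\Big)^U+O\big((1+|z|)t^{-9}\big),\qquad D(z)\ll t^2.
\]
In particular $|D(z)|\gg t^{-2}$ for $|z|\le1/10$. Let $p$ be the Taylor polynomial of degree less than $m$ of $1/D$ in the variable $w=1-2^{-z}$. Cauchy's inequalities on $|w|=1/20$ show that its $j$-th coefficient is $O(t^220^j)$, so $p(w)\ll t^3$ for $|w|\le2.1$. The Dirichlet polynomial
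\[
F_t(z)=1-D(z)\,p(1-2^{-z})
\]
vanishes to order at least $m$ at $0$. For $\Re z\ge-1/10$ we have
\[
F_t(z)\ll t^5,\qquad F_t(z)=1+O(t^{-2})\quad\text{if }10\le|z|\le t^4 .
\]
By Jensen's formula about $z=10$, it has $O(\log t)$ zeros in $|z|\le10$. By the pigeonhole principle, there are an absolute constant $A$ and a power $\delta(t)$ of $1/4$ in $[t^{-A},t^{-5}]$ such that none of these zeros has real part in $(\delta(t)/2,2\delta(t))$. Finally, if $0\le\beta\le1/10$, the coefficients of the Dirichlet polynomial $F_t(s-\beta-it)-1$ are $O(t^{-6})$ and are supported on $n\ge t^{10}$.

\emph{The series.} We take
\[
L(s)=\prod_{k\ge1}F_{t_k}(s-\beta_k-it_k),
\]
and choose the parameters by induction, together with nested intervals $X_k$, starting from $X_0=[0.04,0.06]$. At step $k$, take $t_k\ge t_{k-1}^4$ very large. In particular, let it exceed the length of the preceding partial product and the sum of the moduli of its coefficients. That partial product has $O(t_k^3)$ zeros with $|\gamma|\le t_k^3$. So we can choose $\beta_k$ in the middle third of $X_{k-1}$ at distance at least $t_k^{-4}$ from their real parts. Put $X_k=\beta_k+[0.9\,\delta(t_k),1.1\,\delta(t_k)]$, and let $r$ be the common point of the $X_k$.

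The coefficients of $L$ are bounded. The product converges locally uniformly in $\Pi_0$, and $L(s)\ll(2+|t|)^7$ there. Take $\sigma_0=0$, $\varphi(x)=(1-x)^{10}$, $\delta_0=0.03$, and any $\lambda$ with $a\ge1$ and $L(\lambda)\ne0$. Then \eqref{e:reg} holds. So do the standing hypotheses, since $\psi$ is square integrable as soon as $L\hat\varphi$ is square integrable on $\sigma=r$ \cite[Theorem 2.1]{DFMR}.

\emph{The estimates.} Fix a large $k$, and write $t=t_k$, $\delta=\delta(t)$ and $T=m/(20\delta)$. Consider the zeros in $Z$ with $|\gamma|\le t^3$. The later factors have none. Those of the earlier factors have $\delta_\rho\ge t^{-4}/2$. The $k$-th factor has $O(\log t)$ of them, all with $|\gamma-t|\le10$ and $\delta_\rho\ge0.4\,\delta$. Therefore
\[
T\,\Sigma(T)\ll t^{-2}e^{-m/25}\log t+t^{-3}\log t\ll t^{-2-1/200}.
\]

On the other hand, a normalized $N\in W\cB_T$ has a zero of order at least $m$ at $t+i\delta'$, where $\delta'=r-\beta_k\le1.1\,\delta$. Apply Lemma \ref{l:key} with $x=t$, so that $\Lambda\le2T$. If $Y$ were smaller than a suitable constant, we would have $N(t)\ge1/2$, and $|N|\ll e^{0.44m}$ on the disc of centre $t+i\delta'$ and radius $3\delta'$. Schwarz's lemma would then give $N(t)\ll e^{0.44m}3^{-m}$, a contradiction. Hence $\cE(T)\gg T^{-1}t^{-2}\gg t^{-A-3}$. It follows that $\Sigma(T)\ll\cE(T)^{1+c}$ along this sequence of $T$, for some fixed $c>0$. \qed

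\subsection{The exponent $2$ in Theorem \ref{t:const}}
Take $L=1$, $\sigma_0=0$, $r=1/2$, $\lambda=1$ and
\[
\hat\varphi(s)=\frac1{(s+2)^2}\prod_{k\ge1}\Big(u_k\,\frac{s-\frac12+\eps_k-2^ki}{s+3-2^ki}\Big)^{k2^k}.
\]
Here $0\le\eps_k\le1/4$, and the unimodular constants $u_k$ make the factors positive at $s=1$. Each bracket has modulus at most $1$ in $\Pi_{-5/4}$ and equals $1+O(4^{-k})$ at $s=1$, so the product converges. By Mellin inversion, $\varphi$ is continuous, supported in $[0,1]$ and $O(x)$. On the line $\sigma=1/2$, the logarithm of the modulus of the $k$-th bracket has norm $O(4^{-k/p})$ in $L^p(P)$, for $1\le p<2$. Hence $\log|\hat\varphi|\in L^p(P)$ for all $p<2$.

If all but finitely many $\eps_k$ vanish, then $\mathcal C=\infty$, and $T\cJ(T)\to\infty$ by Section \ref{ss:low}. Increasing some of the $\eps_k$ increases $W$ pointwise. By \eqref{e:cJ}, it lowers $\cJ(T)$ by at most the increase of $\int\log W\,dP$, which is small with the $\eps_k$.

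Suppose that $\eps_1,\dots,\eps_{k-1}>0$ have been chosen. Take $T_k\ge k$ such that $T_k\cJ(T_k)\ge k+1$ when the other parameters are $0$. Then require $\eps_k,\eps_{k+1},\dots$ to be so small that together they lower $\cJ(T_k)$ by at most $1/T_k$. This puts finitely many conditions on each $\eps_j$, so all of them can be taken positive. The resulting $\Phi$ has no zero on the line, and yet $\limsup T\cE(T)=\infty$. \qed

\end{document}
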